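\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Sampling for Stable Phase Retrieval]{Sampling Continuous Frames for Stable Phase Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It follows from the solution of the Kadison--Singer problem that a continuous Parseval frame of an $N$-dimensional Hilbert space, with vectors of norm $O(\sqrt N)$, can be sampled at $O(N)$ points while keeping uniform frame bounds. Freeman and Ghoreishi [J. Math. Anal. Appl. \textbf{519} (2023), 126846] asked whether stable phase retrieval can be kept as well. We prove that it can, over both the real and the complex field. The sample has equal weights, its frame bounds are $1\pm\eps$, and the stability constant grows by a factor of at most $1+\eps$. Some growth is unavoidable.

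The result extends to positive semidefinite operator measurements of bounded rank. We also show that every stable frame has a stable weighted subframe of linear size, and that a stable Parseval frame of short vectors splits into two stable frames.

The proof tests stability on orthogonal pairs, which turns the problem into one of additive discrepancy. We solve that problem by proving a nonlinear Kadison--Singer theorem.
\end{abstract}

\maketitle

\section{Introduction}

In this paper $H$ is a Hilbert space of finite dimension $N\geq1$ over $\F\in\{\R,\mathbb C\}$, and $(\Omega,\mu)$ is a probability space. The letters $C,c$ denote positive absolute constants, which may change from line to line. A measurable family $\{g_t\}_{t\in\Omega}\subseteq H$ is a \emph{continuous Parseval frame} if
$$\int_\Omega|\langle f,g_t\rangle|^2\,d\mu(t)=\|f\|^2,\qquad f\in H.$$
In phase retrieval one observes the magnitudes $|\langle f,g_t\rangle|$ and tries to determine $f$ up to a unimodular factor.

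\begin{definition}
The family $\{g_t\}_{t\in\Omega}$ does \emph{stable phase retrieval} (SPR) with constant $\kappa$ if
$$\min_{|\theta|=1}\|f-\theta h\|^2\leq\kappa^2\int_\Omega\big(|\langle f,g_t\rangle|-|\langle h,g_t\rangle|\big)^2\,d\mu(t),\qquad f,h\in H.$$
For a finite family $\{g_j\}_{j\in J}$, the integral is replaced by a sum over $J$.
\end{definition}

The usual way to obtain $O(N)$ vectors that do SPR with a constant independent of $N$ is to draw them independently from a suitable sub-Gaussian distribution \cite{CL,EM,CDFF}. Such a construction samples a continuous frame that is already stable. We study whether stability of the continuous frame is by itself enough for a stable sample of linear size to exist.

\subsection{The sampling problem}

The following problem was posed by Freeman and Ghoreishi \cite[Section 4]{FG}, and was restated by Freeman, Oikhberg, Pineau and Taylor \cite[Question 7.2]{FOPT}.

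\begin{problem}\label{prob}
Given $\kappa,\beta>0$, are there $D,\kappa'>0$ such that for each $N$ some $M\leq DN$ has the following property? Whenever a continuous Parseval frame $\{g_t\}_{t\in\Omega}$ of an $N$-dimensional Hilbert space does SPR with constant $\kappa$ and satisfies $\|g_t\|\leq\beta\sqrt N$ for all $t$, there are $t_1,\dots,t_M\in\Omega$ for which $\{M^{-1/2}g_{t_j}\}_{j=1}^M$ does SPR with constant $\kappa'$.
\end{problem}

Independent sampling does not suffice. For instance, let $g_t\in\R^N$ be a uniformly random sign vector with probability $1/2$, and a uniformly random one of $\sqrt Ne_1,\dots,\sqrt Ne_N$ otherwise. Frames of this form do SPR with a constant independent of $N$ \cite{CDFF}. A sample that misses both $\sqrt Ne_i$ and $\sqrt Ne_j$ cannot distinguish $e_i$ from $e_j$, so an independent sample needs on the order of $N\log N$ points.

If only frame bounds are required, the logarithm is removed by the theorem of Marcus, Spielman and Srivastava \cite{MSS}; see \cite{NOU,FS,LT}. Stability asks for more. Freeman and Ghoreishi proved that, in the real case, a stable sample with uniform frame bounds must discretize both the $L_1$ norm and the $L_2$ norm of the functions $t\mapsto\langle f,g_t\rangle$. Dai and Kosov \cite{DK} recently showed that this necessary condition can be met: $O(\beta^2N)$ equally weighted points discretize all the $L_p$ norms with $1\leq p\leq2$ at once. Their theorem is the closest earlier result that we know of. It compares the norms of single functions, whereas stability depends on how the moduli of two functions overlap. This overlap can occur on a set of tiny measure, and indeed SPR in $L_2$ does not imply SPR in $L_1$ \cite[Section 5]{FOPT}.

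\subsection{Operator measurements and orthogonal pairs}

We work in the operator model studied by Needell, Plan, Szczepanski and Y{\i}lmaz \cite{NPSY}. For a family of positive semidefinite operators $A_t$ on $H$, put
$$\alpha_t(f)=\langle A_tf,f\rangle^{1/2}.$$
We define SPR for $\{A_t\}$ as above, with $\alpha_t(f)$ in place of $|\langle f,g_t\rangle|$. Frames correspond to $A_t=g_tg_t^*$. Our starting point is the following reduction. It is the case $p=2$ of \cite[Theorem 1.9(2)]{NPSY}. For frames, including continuous frames, it is due to Alharbi, Alshabhi, Freeman and Ghoreishi \cite{AAFG}.

\begin{theorem}[\cite{AAFG,NPSY}]\label{thm:ortho}
A finite system $\{A_j\}_{j\in J}$ of positive semidefinite operators does SPR with constant $\kappa$ if and only if
$$\|f\|^2+\|h\|^2\leq\kappa^2\sum_{j\in J}\big(\alpha_j(f)-\alpha_j(h)\big)^2\qquad\text{whenever }f\perp h.$$
\end{theorem}

To preserve stability it is therefore enough to approximate the right-hand side with an error that is small compared with $\|f\|^2+\|h\|^2$. The distinction matters. Example \ref{ex:near} shows that our discrepancy estimate would be false with $\min_{|\theta|=1}\|f-\theta h\|^2$ in place of $\|f\|^2+\|h\|^2$.

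\subsection{Main results}

Our first theorem answers Problem \ref{prob} affirmatively, with any $\kappa'>\kappa$. Sampling points are allowed to repeat.

\begin{theorem}\label{thm:frames}
Let $\{g_t\}_{t\in\Omega}$ be a continuous Parseval frame of $H$ that does SPR with constant $\kappa$, and suppose that $\|g_t\|\leq\beta\sqrt N$ for all $t$. Let $\eps\in(0,1)$. For every integer
$$M\geq C\beta^2\kappa^4\eps^{-2}\log^2(2\kappa/\eps)\,N$$
there are $t_1,\dots,t_M\in\Omega$ such that $\{M^{-1/2}g_{t_j}\}_{j=1}^M$ has frame bounds $1-\eps$ and $1+\eps$ and does SPR with constant $(1+\eps)\kappa$.
\end{theorem}

In the arXiv version of \cite{FG}, the problem introduces a second constant, but its conclusion is printed with the original one. Example \ref{ex:loss} shows that $\kappa'=\kappa$ is impossible in general, so that reading is settled too.

Theorem \ref{thm:frames} is the rank-one case of a statement about operators.

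\begin{theorem}\label{thm:operators}
Let $\{A_t\}_{t\in\Omega}$ be a measurable family of positive semidefinite operators of rank at most $r$ on $H$, with $\|A_t\|\leq D$ for all $t$ and $\int A_t\,d\mu\preceq I$. Let $0<\eta\leq1/2$. For every positive integer $M\geq CrD\eta^{-2}\log^2(r/\eta)$ there are $t_1,\dots,t_M\in\Omega$ such that, for all $f,h\in H$,
\begin{equation}\label{eq:sampling}
\Big|\frac1M\sum_{j=1}^M\big(\alpha_{t_j}(f)-\alpha_{t_j}(h)\big)^2-\int\big(\alpha_t(f)-\alpha_t(h)\big)^2d\mu\Big|\leq\eta\big(\|f\|^2+\|h\|^2\big).
\end{equation}
If $\{A_t\}$ does SPR with constant $\kappa$ and $\eta<\kappa^{-2}$, then $\{M^{-1}A_{t_j}\}_{j=1}^M$ does SPR with constant $(\kappa^{-2}-\eta)^{-1/2}$.
\end{theorem}

When weights are allowed, no bound on the individual measurements is needed. The next statement is a phase retrieval counterpart of the sparsification theorem of Batson, Spielman and Srivastava \cite{BSS}.

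\begin{cor}\label{cor:weights}
Let $\{A_j\}_{j\in J}$ be a finite system of positive semidefinite operators of rank at most $r$ that does SPR with constant $\kappa$, and suppose that $A:=\sum_jA_j\preceq I$. For every $\eps\in(0,1)$ there are weights $w_j\geq0$, at most $Cr\kappa^4\eps^{-2}\log^2(2r\kappa/\eps)N$ of them nonzero, such that
$$(1-\eps)A\preceq\sum_jw_jA_j\preceq(1+\eps)A$$
and $\{w_jA_j\}_{j\in J}$ does SPR with constant $(1+\eps)\kappa$.
\end{cor}

We also obtain a partition theorem in the spirit of Weaver's form of the Kadison--Singer problem \cite{Weaver}.

\begin{cor}\label{cor:partition}
Let $\eps\in(0,1)$, and let $\{g_j\}_{j\in J}$ be a finite Parseval frame that does SPR with constant $\kappa$. Suppose that $\|g_j\|^2\leq c\,\eps^2\kappa^{-4}\log^{-2}(2\kappa/\eps)$ for all $j$. Then the frame can be partitioned into two frames, each of which has frame bounds $(1\pm\eps)/2$ and does SPR with constant $(1+\eps)\sqrt2\,\kappa$.
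\end{cor}

All of these follow by combining Theorem \ref{thm:ortho} with one discrepancy theorem. We write $|z|$ for the Euclidean norm of $z\in\R^r$.

\begin{definition}
Let $X$ be a finite-dimensional real Hilbert space.
\begin{enumerate}
\item An \emph{$(r,\delta)$-system} on $X$ is a finite family of linear maps $T_j:X\to\R^r$, $j\in J$, such that $\|T_j\|^2\leq\delta$ for all $j$ and $\sum_j|T_ju|^2\leq\|u\|^2$ for all $u\in X$.
\item A function $\varphi:\R^r\to\R$ is \emph{admissible} if, for all $s\in\R$ and $z,z'\in\R^r$,
$$\varphi(sz)=s^2\varphi(z),\qquad|\varphi(z)-\varphi(z')|\leq|z-z'|\,(|z|+|z'|).$$
\end{enumerate}
\end{definition}

An admissible function is even and satisfies $|\varphi(z)|\leq|z|^2$.

\begin{theorem}\label{thm:signs}
Let $0<\delta\leq1/2$, let $\{T_j\}_{j\in J}$ be an $(r,\delta)$-system on $X$, and let $\varphi_j$, $j\in J$, be admissible. There are signs $\xi_j\in\{-1,1\}$ such that
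$$\Big|\sum_{j\in J}\xi_j\varphi_j(T_ju)\Big|\leq C\sqrt{r\delta}\,\log(1/\delta)\,\|u\|^2,\qquad u\in X.$$
\end{theorem}

The bound depends neither on $|J|$ nor on $\dim X$. For $r\leq2$ and $\varphi_j(z)=|z|^2$ it is the theorem of \cite{MSS}, weakened by the factor $\log(1/\delta)$. The new feature is that the $\varphi_j$ need not be quadratic forms.

We do not use \cite{MSS}. The signs come from the balancing principle of Guo, Fang and Lu \cite{GFL}, in the discrete form found by Karingula and Lovett \cite{KL}. Akbas and Sra \cite{AS} have derived the quadratic case from the same principle by means of determinants and resolvents. Those tools are specific to quadratic forms, and we replace them with a counting argument.

\subsection{Outline}

Section \ref{sec:random} shows that random coefficients satisfy the bound of Theorem \ref{thm:signs}, apart from an error carried by a small set of indices. Section \ref{sec:signs} removes this error and proves Theorem \ref{thm:signs}. In Section \ref{sec:sampling} we apply the orthogonal reduction to deduce the results on phase retrieval. Section \ref{sec:limits} contains examples that limit possible improvements, and two questions.

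\section{Random coefficients and exceptional sets}\label{sec:random}

This section is devoted to the following estimate.

\begin{prop}\label{prop:random}
Let $\{T_j\}_{j\in J}$ be an $(r,\delta)$-system on $X$ with $\delta\leq1/2$ and $r\delta\leq1$, and let $\varphi_j$, $j\in J$, be admissible. There are functions $\Lambda_j:X\to[0,\infty)$ with
\begin{equation}\label{eq:Lambda}
|T_ju|^2\leq\Lambda_j(u),\qquad\sum_{j\in J}\Lambda_j(u)\leq C\delta^{-2}\|u\|^2,
\end{equation}
for which the following holds. Let $0<\rho\leq\delta$ and $S\subseteq J$, and let $x_j$, $j\in S$, be independent mean zero random variables with values in $[-1,1]$. With probability at least $1-\rho$ there is a set $W\subseteq S$ with $|W|\leq\rho|J|$ such that
\begin{equation}\label{eq:random}
\Big|\sum_{j\in S}x_j\varphi_j(T_ju)\Big|\leq C\sqrt{r\delta}\,\log(1/\rho)\|u\|^2+\sum_{j\in W}\Lambda_j(u),\qquad u\in X.
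\end{equation}
\end{prop}

Setting aside a few indices in order to remove a logarithm is a familiar device for random matrices; see, for example, \cite{LLV}. Our argument runs as follows. At each scale we approximate $Tu$ by a short integer combination of fixed vectors. A direct union bound would pay $\log|J|$ for each term of the combination. However, if no small set $W$ accounts for all the bad combinations, then many of them can be superposed. The superposition is dense, so it costs much less per term. The difficulty is that small coordinates accumulate in a superposition. We remove them by thresholding along a tree.

\subsection{Words and codes}

Fix an integer $d\geq1$, let $\mathcal I=J\times\{1,\dots,d\}$, and fix a linear map $G$ on $\R^{\mathcal I}$. For $y\in\R^{\mathcal I}$, we write $y(a)$ for the coordinate $a\in\mathcal I$ and $y[j]\in\R^d$ for the block indexed by $j\in J$. The soft threshold
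$$\sigma_\vartheta(s)=\operatorname{sgn}(s)(|s|-\vartheta)_+$$
is odd and $1$-Lipschitz, and $|\sigma_\vartheta(s)-s|\leq\vartheta$. We apply it to vectors coordinatewise. Set $\vartheta_i=4^{1-i}$ for $i\geq0$.

A \emph{word} is a finitely supported sequence $\omega=(\omega_i)_{i\geq0}$ in $\Z^{\mathcal I}$. We define vectors $t_i(\omega)$ and $q_i(\omega)$, equal to zero for large $i$, by the downward recursion
$$t_i(\omega)=2^iG\omega_i+q_{i+1}(\omega),\qquad q_i(\omega)=\sigma_{\vartheta_i}(t_i(\omega)).$$
The \emph{length} of $\omega$ and its \emph{load} at $j\in J$ are
$$|\omega|=\sum_{i\geq0}(i+1)\|\omega_i\|_1,\qquad\lambda_j(\omega)=\sum_{i\geq0}32^{-i}\sum_{a\in\{j\}\times\{1,\dots,d\}}\min\Big\{\frac{t_i(\omega)(a)^2}{\vartheta_i^2},1\Big\}.$$
The term $i=0$ shows that
\begin{equation}\label{eq:support}
q_0(\omega)[j]\neq0\implies\lambda_j(\omega)\geq1.
\end{equation}

Consider the infinite rooted tree in which each vertex has $b=2^{20}$ children, and write $|v|$ for the depth of a vertex $v$. A \emph{code} is a finitely supported family $Z=(Z_v)$ of vectors in $\Z^{\mathcal I}$, indexed by the vertices. Its length is $|Z|=\sum_v(|v|+1)\|Z_v\|_1$. Starting from zero at large depths, define
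$$y_v=\sigma_{\vartheta_{|v|}}\Big(2^{|v|}GZ_v+\sum_{v'\text{ child of }v}y_{v'}\Big),$$
and let $y(Z)$ be the vector obtained at the root.

We will encode many words in a single code. This is possible because thresholding is nearly additive on sparse random sums.

\begin{lemma}\label{lem:additive}
Let $Y_1,\dots,Y_n$ be independent symmetric real random variables, let $\vartheta>0$, and put $V=\sum_\ell\E\min\{Y_\ell^2/\vartheta^2,1\}$. Then
$$\E\Big|\sigma_\vartheta\Big(\sum_\ell Y_\ell\Big)-\sum_\ell\sigma_\vartheta(Y_\ell)\Big|\leq8\vartheta V^{5/4}.$$
\end{lemma}

\begin{proof}
We may take $\vartheta=1$ and $V>0$. Let $\chi(s)=s-\sigma_1(s)$, which is the projection onto $[-1,1]$. The random variable to be estimated is $Q=|\chi(\sum_\ell Y_\ell)-\sum_\ell\chi(Y_\ell)|$. Since the $\chi(Y_\ell)$ are independent and centered, $\E Q\leq1+\sqrt V$. This settles the case $V\geq1$.

Suppose that $V<1$. Call $Y_\ell$ large if $|Y_\ell|>V^{1/8}$. Let $\mathcal N$ be the number of large terms and $U$ the sum of the others. Then $\E\mathcal N\leq V^{3/4}$, and by independence
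$$\E\,\mathcal N(\mathcal N-1)\leq V^{3/2},\qquad\E U^4\leq3V^2+V^{1/4}V,\qquad\E\,\mathcal N|U|\leq V^{3/4}V^{1/2}.$$
For the last bound, note that when $Y_\ell$ is large, $U$ agrees with a random variable that is independent of $Y_\ell$ and has second moment at most $V$.

If $\mathcal N=0$, then $Q=(|U|-1)_+\leq U^4$. If $\mathcal N=1$, then $Q\leq2|U|$. If $\mathcal N\geq2$, then $Q\leq1+\mathcal N+|U|$. In every case
$$Q\leq U^4+2\mathcal N|U|+2\mathcal N(\mathcal N-1),$$
and we take expectations.
\end{proof}

\begin{lemma}\label{lem:merge}
Let $\nu$ be a finitely supported nonnegative measure on words, and put $\lambda_j(\nu)=\int\lambda_j\,d\nu$. There is a random code $Z$ with $\E|Z|\leq\int|\omega|\,d\nu$ and the following property. If $\psi:\R^d\to[-B,B]$ is even, vanishes at $0$, and is $B$-Lipschitz for the $\ell_1$ norm, then for every $j\in J$,
$$\Big|\E\psi\big(y(Z)[j]\big)-\int\psi\big(q_0(\omega)[j]\big)\,d\nu\Big|\leq CB\min\{\lambda_j(\nu),\lambda_j(\nu)^{5/4}\}.$$
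\end{lemma}

\begin{proof}
Write $\nu$ as a finite sum of masses $p_\ell\leq1$ at words $\omega^\ell$, with repetitions if necessary. Let $\xi_\ell$ take each of the values $\pm1$ with probability $p_\ell/2$, and the value $0$ otherwise. For each $\ell$, also choose a uniformly random infinite path down from the root. All of these choices are independent. Put $\xi_{\ell,v}=\xi_\ell$ if $v$ lies on the $\ell$-th path, and $\xi_{\ell,v}=0$ otherwise. For a vertex $v$ of depth $i$, define
$$Z_v=\sum_\ell\xi_{\ell,v}\,\omega_i^\ell,\qquad\tilde y_v=\sum_\ell\xi_{\ell,v}\,q_i(\omega^\ell).$$
Each path has one vertex of each depth, so $\E|Z|\leq\sum_\ell p_\ell|\omega^\ell|$.

Put $Y_{\ell,v}=\xi_{\ell,v}t_i(\omega^\ell)$. The recursion for words gives
$$2^iGZ_v+\sum_{v'\text{ child of }v}\tilde y_{v'}=\sum_\ell Y_{\ell,v},\qquad\tilde y_v=\sum_\ell\sigma_{\vartheta_i}(Y_{\ell,v}).$$
Since $\sigma_{\vartheta_i}$ is $1$-Lipschitz, in every coordinate we have
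\begin{equation}\label{eq:tree}
|y_v-\tilde y_v|\leq\sum_{v'\text{ child of }v}|y_{v'}-\tilde y_{v'}|+\Big|\sigma_{\vartheta_i}\Big(\sum_\ell Y_{\ell,v}\Big)-\sum_\ell\sigma_{\vartheta_i}(Y_{\ell,v})\Big|.
\end{equation}
Lemma \ref{lem:additive} applies to each coordinate of the last term. As $\PP(\xi_{\ell,v}\neq0)=b^{-i}p_\ell$, the corresponding values of $V$, summed over the block $j$, total at most $b^{-i}32^i\lambda_j(\nu)$. Let $\tilde y=\sum_\ell\xi_\ell q_0(\omega^\ell)$, which is the value of $\tilde y_v$ at the root. Iterating \eqref{eq:tree} gives
\begin{equation}\label{eq:decode}
\E\big\|y(Z)[j]-\tilde y[j]\big\|_1\leq8\sum_{i\geq0}b^i\vartheta_i\big(b^{-i}32^i\lambda_j(\nu)\big)^{5/4}\leq C\lambda_j(\nu)^{5/4},
\end{equation}
because the series is geometric with ratio $2^{-3/4}$.

Let $\mathcal N$ count the indices $\ell$ with $\xi_\ell q_0(\omega^\ell)[j]\neq0$. By \eqref{eq:support} and independence, $\E\mathcal N\leq\lambda_j(\nu)$ and $\E\,\mathcal N(\mathcal N-1)\leq\lambda_j(\nu)^2$. Since $\psi$ is even and $\psi(0)=0$, the quantities
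$$\psi(\tilde y[j])\qquad\text{and}\qquad\sum_\ell|\xi_\ell|\,\psi\big(q_0(\omega^\ell)[j]\big)$$
agree when $\mathcal N\leq1$. Otherwise they differ by at most $B(\mathcal N+1)\leq2B\mathcal N(\mathcal N-1)$. The second quantity has mean $\int\psi(q_0(\omega)[j])\,d\nu$. Together with \eqref{eq:decode}, this proves the lemma when $\lambda_j(\nu)\leq1$. When $\lambda_j(\nu)>1$, each of the two terms in the statement has modulus at most $B\lambda_j(\nu)$.
\end{proof}

\subsection{Approximation by words}

We now return to an $(r,\delta)$-system with $\delta\leq1/2$. Let $Tu=(T_ju)_{j\in J}$, so that $\|T\|\leq1$, and put $\tau_k=2^{-k}$. The next lemma uses a quantized form of matching pursuit \cite{MZ}. Integer approximations at many scales also play a central role in \cite{DK}, where they are obtained by penalized minimization.

\begin{lemma}\label{lem:expand}
Take $d=r$ and $G=\delta^{-1}TT^*$. For every unit vector $u\in X$ there are words $\omega^0=0,\omega^1,\omega^2,\dots$ such that
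\begin{equation}\label{eq:budget}
\sum_k\tau_k^2|\omega^k|\leq2\delta,\qquad\sum_k\tau_k^2\sum_{j\in J}\lambda_j(\omega^k)\leq C,
\end{equation}
and such that the vectors $z_k=\tau_kq_0(\omega^k)$ satisfy, for all $k\geq0$ and $a\in\mathcal I$,
\begin{equation}\label{eq:approx}
|z_k(a)|\leq\big(|Tu(a)|-\tau_k\big)_+,\qquad|z_k(a)-Tu(a)|\leq7\tau_k.
\end{equation}
\end{lemma}

\begin{proof}
Let $e_a$, $a\in\mathcal I$, be the coordinate vectors, and note that $\|T^*e_a\|^2\leq\delta$. Set $u_k=0$ and $n_k=0$ for $k\leq0$. For $k\geq1$, start from $u'=u_{k-1}$. As long as some coordinate $a$ of $T(u-u')$ exceeds $\tau_k$ in modulus, add $\pm\tau_k\delta^{-1}T^*e_a$ to $u'$, using the sign of that coordinate. Each step lowers $\|u-u'\|^2$ by at least $2\tau_k^2/\delta-\tau_k^2/\delta=\tau_k^2/\delta$. The process therefore stops at a vector
$$u_k=u_{k-1}+\tau_k\delta^{-1}T^*n_k,\qquad n_k\in\Z^{\mathcal I},$$
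and we have
\begin{equation}\label{eq:greedy}
\|T(u-u_k)\|_\infty\leq\tau_k\quad(k\in\Z),\qquad\sum_k\tau_k^2\|n_k\|_1\leq\delta.
\end{equation}
Moreover,
$$\|u_k-u_{k-1}\|^2=\tau_k\delta^{-1}\langle n_k,T(u_k-u_{k-1})\rangle\leq3\tau_k^2\delta^{-1}\|n_k\|_1,$$
and hence
\begin{equation}\label{eq:energy}
\sum_k\|T(u_k-u_{k-1})\|_2^2\leq3.
\end{equation}

Define $\omega^k=(n_{k-i})_{i\geq0}$. The first bound in \eqref{eq:budget} follows from \eqref{eq:greedy} and $\sum_i(i+1)4^{-i}<2$. We have
\begin{equation}\label{eq:letter}
2^iG\omega_i^k=\tau_k^{-1}T(u_{k-i}-u_{k-i-1}).
\end{equation}
Since the threshold at level $i'$ moves each coordinate by at most $\vartheta_{i'}$, it follows that
\begin{equation}\label{eq:partial}
\|t_i(\omega^k)-\tau_k^{-1}Tu_{k-i}\|_\infty\leq\sum_{i'>i}\vartheta_{i'}=\vartheta_i/3.
\end{equation}
In particular $\|t_0(\omega^k)-\tau_k^{-1}Tu\|_\infty\leq3$. As $\vartheta_0=4$, this gives \eqref{eq:approx}.

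It remains to bound the loads. Let $N_{k,i}$ be the number of nonzero coordinates of $q_i(\omega^k)$. At such a coordinate $a$, \eqref{eq:partial} gives $|Tu_{k-i}(a)|>\frac23\vartheta_i\tau_k$. On the other hand, $\|T(u-u_{k+2i})\|_\infty\leq\frac14\vartheta_i\tau_k$. Thus at least one of the numbers
$$|Tu(a)|,\qquad|T(u_{k+2i}-u_{k-i})(a)|$$
exceeds $\vartheta_i\tau_k/5$. For the first alternative we sum a geometric series in $k$, and for the second we use Chebyshev's inequality. This yields
$$\sum_k\tau_k^2N_{k,i}\leq C\vartheta_i^{-2}\Big(\|Tu\|_2^2+\sum_k\|T(u_{k+2i}-u_{k-i})\|_2^2\Big)\leq C(i+1)^216^i,$$
where the last step uses \eqref{eq:energy} and the triangle inequality. Off the support of $q_{i+1}(\omega^k)$, the vector $t_i(\omega^k)$ equals \eqref{eq:letter}. Therefore
\begin{align*}
\sum_k\tau_k^2\sum_{a\in\mathcal I}\min\Big\{\frac{t_i(\omega^k)(a)^2}{\vartheta_i^2},1\Big\}&\leq\sum_k\tau_k^2N_{k,i+1}+3\vartheta_i^{-2}\\
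&\leq C(i+1)^216^i.
\end{align*}
Multiplying by $32^{-i}$ and summing over $i$ gives the second bound in \eqref{eq:budget}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:random}]
It suffices to define $\Lambda_j$ and prove \eqref{eq:random} on unit vectors, and then extend by homogeneity.

\textbf{Step 1. Increments.} Let $\pi$ be the nearest point projection of $\R^r$ onto the centered ball of radius $\delta^{-1/2}$. Define $F_j:\R^{2r}\to\R$ by
$$F_j(z,z')=\varphi_j(\pi(z))-\varphi_j(\pi(2z')).$$
This function is even, vanishes at $0$, is bounded by $2/\delta$, and is $4\delta^{-1/2}$-Lipschitz for the $\ell_1$ norm.

From now on, words and codes are taken with $d=2r$ and $G=\delta^{-1}(TT^*\oplus TT^*)$. For each unit vector $u$, fix words $\omega^k$ as in Lemma \ref{lem:expand}. For $k\geq1$, the pair $\hat\omega^k=(\omega^k,\omega^{k-1})$ is a word in the new sense. The recursion acts on its two halves separately, and their lengths and loads add. Thus
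$$F_{j,k}:=F_j\big(q_0(\hat\omega^k)[j]\big)=\varphi_j\big(\pi(z_k[j]/\tau_k)\big)-\varphi_j\big(\pi(z_{k-1}[j]/\tau_k)\big).$$

Write $s=|T_ju|$. By \eqref{eq:approx}, the vectors $z_k[j]$ and $z_{k-1}[j]$ have norm at most $s$, they vanish if $\tau_k\geq s$, and they are within $21\sqrt r\,\tau_k$ of each other. Hence
\begin{align*}
\tau_k^2|F_{j,k}|&\leq42\sqrt r\,\tau_k\min\{s,\delta^{-1/2}\tau_k\}\mathbf 1_{\{\tau_k<s\}},\\
|\varphi_j(z_k[j])-\varphi_j(z_{k-1}[j])|&\leq42\sqrt r\,\tau_ks.
\end{align*}
If $\tau_k\geq\sqrt\delta\,s$, then $\pi$ has no effect, and $\tau_k^2F_{j,k}=\varphi_j(z_k[j])-\varphi_j(z_{k-1}[j])$. These differences telescope to $\varphi_j(T_ju)$, since $z_0=0$ and $z_k\to Tu$. There are at most $C\log(1/\delta)$ indices $k$ with $\sqrt\delta\,s\leq\tau_k<s$, and the smaller scales contribute geometric series. We conclude that
\begin{equation}\label{eq:increments}
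\begin{gathered}
\Big|\varphi_j(T_ju)-\sum_{k\geq1}\tau_k^2F_{j,k}\Big|\leq C\sqrt{r\delta}\,|T_ju|^2,\\
\sum_{k\geq1}\tau_k^2F_{j,k}^2\leq Cr\log(1/\delta)|T_ju|^2.
\end{gathered}
\end{equation}

\textbf{Step 2. A union bound over codes.} Let $\zeta=c\rho^{18}\leq1/(2b)$, where $c$ is fixed in Step 3. Put $L=\log(1/\zeta)$ and $\gamma=\sqrt{\delta/r}$. A code has $2r|J|b^i$ integer entries at depth $i$, so
$$\sum_Z\zeta^{|Z|}=\prod_{i\geq0}\Big(\frac{1+\zeta^{i+1}}{1-\zeta^{i+1}}\Big)^{2r|J|b^i}\leq e^{16\zeta r|J|}.$$
Let $\psi_j^\pm=\pm x_jF_j-\gamma F_j^2$. For a fixed code $Z$, Hoeffding's bound $\E e^{sx_j}\leq e^{s^2/2}$ gives
$$\E\exp\Big(\gamma\sum_{j\in S}\psi_j^\pm\big(y(Z)[j]\big)\Big)\leq1.$$
By Markov's inequality, the estimate
\begin{equation}\label{eq:codes}
\sum_{j\in S}\psi_j^\pm\big(y(Z)[j]\big)\leq\frac{2L}\gamma|Z|+E,\qquad E:=\frac{16\zeta r|J|}\gamma,
\end{equation}
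fails with probability at most $\zeta^{2|Z|}e^{-16\zeta r|J|}$. It always holds for $Z=0$, and every other code has $|Z|\geq1$. So, with probability at least $1-2\zeta\geq1-\rho$, it holds for all codes and both signs. Fix an outcome $x$ for which this happens.

\textbf{Step 3. The exceptional set.} For a word $\omega$, put
$$\Gamma^\pm(\omega)=\sum_{j\in S}\psi_j^\pm\big(q_0(\omega)[j]\big)-\frac{2L}\gamma|\omega|.$$
The functions $\psi_j^\pm$ satisfy the assumptions of Lemma \ref{lem:merge} with $B=20\delta^{-2}$. Averaging \eqref{eq:codes} over the random code from that lemma, we obtain, for every finitely supported $\nu\geq0$,
$$\int\Gamma^\pm\,d\nu\leq E+K\sum_{j\in S}\min\{\lambda_j(\nu),\lambda_j(\nu)^{5/4}\},$$
where $K=C\delta^{-2}\geq1$. Let $\eta=\delta/K$. By considering $s\leq\eta^4$ and $s\geq\eta^4$ separately, we see that
$$\min\{s,s^{5/4}\}\leq\max_{0\leq w\leq1}\big((\eta+2w)s-\eta^4w\big),\qquad s\geq0.$$
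Thus, for each sign and each $\nu$, there is $w\in[0,1]^S$ such that
\begin{equation}\label{eq:minimax}
\int\Gamma^\pm\,d\nu-K\sum_{j\in S}\big((\eta+2w_j)\lambda_j(\nu)-\eta^4w_j\big)\leq E.
\end{equation}
The left-hand side is affine in each of $\nu$ and $w$. The measures $\nu$ form a convex set, and $w$ ranges over a compact cube. By the minimax theorem \cite{Fan}, for each sign there is a single $w^\pm$ for which \eqref{eq:minimax} holds for all $\nu$.

Taking $\nu=0$ gives $\sum_jw_j^\pm\leq E\eta^{-4}$. Since $r\leq1/\delta$ and $\rho\leq\delta$, the set $W=\{j\in S:\max\{w_j^+,w_j^-\}>\eta\}$ satisfies
$$|W|\leq2E\eta^{-5}\leq C\zeta\delta^{-17}|J|\leq\rho|J|,$$
provided that $c$ is small enough. Next let $\nu$ be a point mass at $\omega$, and let its mass tend to infinity. We find that, for every word $\omega$,
\begin{equation}\label{eq:words}
\Gamma^\pm(\omega)\leq3\delta\sum_{j\in J}\lambda_j(\omega)+2K\sum_{j\in W}\lambda_j(\omega).
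\end{equation}

\textbf{Step 4. Summing the scales.} For a unit vector $u$, define
$$\Lambda_j(u)=|T_ju|^2+2K\sum_{k\geq1}\tau_k^2\lambda_j(\hat\omega^k).$$
This does not depend on $\rho$, $S$ or $x$, and \eqref{eq:Lambda} follows from \eqref{eq:budget}. Apply \eqref{eq:words} to $\hat\omega^k$, multiply by $\tau_k^2$, and sum over $k$. By \eqref{eq:budget} and \eqref{eq:increments},
$$\pm\sum_{j\in S}x_j\varphi_j(T_ju)\leq C\Big(\sqrt{r\delta}+\gamma r\log(1/\delta)+\frac{L\delta}\gamma+\delta\Big)+\sum_{j\in W}\Lambda_j(u).$$
Since $\gamma r=\delta/\gamma=\sqrt{r\delta}$ and $L\leq C\log(1/\rho)$, this is \eqref{eq:random}.
\end{proof}

\section{A nonlinear Kadison--Singer theorem}\label{sec:signs}

In this section we prove Theorem \ref{thm:signs}. For a finitely supported probability measure $P$ on $\R^n$ and a vector $v\in\R^n$, let
$$\Delta(P,v)=\frac12\sum_z|P(z)-P(z-v)|$$
be the total variation distance between $P$ and its translate by $v$. We use the following result of Karingula and Lovett \cite[Lemma 1.4]{KL}, which simplifies the argument of \cite{GFL}.

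\begin{lemma}[\cite{KL}]\label{lem:KL}
Let $P$ be a finitely supported probability measure on $\R^n$ with mean $\bar z$. If $\Delta(P,v_j)\leq1/3$ for $j=1,\dots,m$, then there are signs $\xi_j\in\{-1,1\}$ such that $\bar z+\frac16\sum_j\xi_jv_j$ lies in the convex hull of the support of $P$.
\end{lemma}

Conditioning on an event can destroy near invariance under translations. The next lemma shows that little is lost, on average over the coordinates, if the exceptional set is also chosen at random.

\begin{lemma}\label{lem:russo}
Let $S$ be a finite set, let $m\geq\max\{|S|,1\}$, and let $0<\rho\leq1/16$. Let $\mathcal V$ be a set of pairs $(x,W)$, where $x\in\{-3,-2,\dots,3\}^S$ and $W\subseteq S$. Suppose that
\begin{enumerate}
\item membership in $\mathcal V$ depends only on $W$ and $(x_j)_{j\notin W}$;
\item membership is preserved when $W$ is enlarged or $x$ is replaced by $-x$;
\item for at least a $1-\rho$ fraction of all $x$, there is $W$ with $(x,W)\in\mathcal V$ and $|W|\leq\rho m$.
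\end{enumerate}
Then there is a random pair $(x,W)\in\mathcal V$ such that
$$\E x=0,\qquad\E|W|\leq C\rho^{1/2}m,\qquad\sum_{j\in S}\Big(\Delta_j-\frac17\Big)_+\leq C\rho^{1/4}m,$$
where $\Delta_j$ is the total variation distance between the laws of $(x,W)$ and $(x+e_j,W)$.
\end{lemma}

\begin{proof}
Under $\PP_p$, let $x$ be uniform, and let $W$ contain each element of $S$ with probability $p$, all choices being independent. Put $\Phi(p)=\PP_p(\mathcal V)$. By (2) and (3), $\Phi(p)\geq(1-\rho)p^{\rho m}$, so $-\log\Phi(\sqrt\rho)\leq C\rho^{3/4}m$. Since $\Phi\leq1$, the mean value theorem gives $p\in[\sqrt\rho,2\sqrt\rho]$ with
$$\Phi'(p)/\Phi(p)\leq C\rho^{1/4}m.$$
Let $(x,W)$ have the law $\PP_p(\,\cdot\mid\mathcal V)$. Then $\E x=0$ by symmetry. Differentiating the weights $p^{|W|}(1-p)^{|S|-|W|}$ gives
$$\E|W|=p|S|+p(1-p)\Phi'(p)/\Phi(p)\leq C\rho^{1/2}m.$$

Let $\mathcal V_j$ be the event that $(x,W\cup\{j\})\in\mathcal V$ and $(x,W\setminus\{j\})\notin\mathcal V$. Since $\mathcal V$ is increasing in $W$, the Margulis--Russo formula gives $\Phi'(p)=\sum_j\PP_p(\mathcal V_j)$.

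Fix $j$, and divide all pairs into lines of seven points along which only $x_j$ varies. The points of a line have equal $\PP_p$-probability. A line contained in $\mathcal V$ contributes one seventh of its conditional mass to $\Delta_j$, and any other line contributes at most its conditional mass. Suppose that a line meets both $\mathcal V$ and its complement. Then $j\notin W$ on this line by (1), and its points outside $\mathcal V$ belong to $\mathcal V_j$ by (1) and (2). Hence
$$\Delta_j\leq\frac17+\frac{6\,\PP_p(\mathcal V_j)}{\Phi(p)}.$$
Summing over $j$ finishes the proof.
\end{proof}

Lemma \ref{lem:KL} requires a bound in every direction, while Lemma \ref{lem:russo} controls only an average. As in \cite{GFL}, a separation argument reduces the first kind of bound to weighted averages. We handle arbitrary weights by sorting the indices into rapidly growing blocks.

\begin{proof}[Proof of Theorem \ref{thm:signs}]
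For any signs, the sum has modulus at most $\|u\|^2$. We may therefore assume that $r\delta\leq1/12$. There are finitely many sign vectors, so it suffices to find signs that work on a given finite set $\mathcal U$ of unit vectors.

\textbf{Step 1. Reduction to weighted averages.} Consider the convex set
$$\mathcal C=\Big\{(x,y)\in\R^J\times\R^{\mathcal U}:\ \Big|\sum_jx_j\varphi_j(T_ju)\Big|\leq y_u\text{ for all }u\in\mathcal U\Big\}.$$
Let $\mathcal P$ be the set of finitely supported probability measures on $\mathcal C$ with $\E x=0$. Write $\Delta_j(P)=\Delta(P,(e_j,0))$. We claim that for all weights $d_j\geq0$ and $\nu_u\geq0$ there is $P\in\mathcal P$ with
\begin{equation}\label{eq:claim}
\sum_jd_j\Delta_j(P)\leq\frac14\sum_jd_j,\qquad\sum_u\nu_u\E_Py_u\leq\eps_1\sum_u\nu_u,
\end{equation}
where $\eps_1=C\sqrt{r\delta}\log(1/\delta)$.

Assume the claim. Each $\Delta_j$ is convex in $P$. So the vectors in $\R^J\times\R^{\mathcal U}$ that dominate $((\Delta_j(P))_j,(\E_Py_u)_u)$ coordinatewise for some $P\in\mathcal P$ form a convex set. If this set missed $(-\infty,1/3)^J\times(-\infty,2\eps_1)^{\mathcal U}$, separation would give nonnegative weights, not all zero, with
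$$\sum_jd_j\Delta_j(P)+\sum_u\nu_u\E_Py_u\geq\frac13\sum_jd_j+2\eps_1\sum_u\nu_u,\qquad P\in\mathcal P.$$
This contradicts \eqref{eq:claim}. Hence some $P\in\mathcal P$ has $\Delta_j(P)<1/3$ for all $j$ and $\E_Py_u<2\eps_1$ for all $u$. Lemma \ref{lem:KL} now gives signs $\xi$ with $(\xi/6,\E_Py)\in\mathcal C$. Thus $|\sum_j\xi_j\varphi_j(T_ju)|\leq12\eps_1$ on $\mathcal U$, as required.

\textbf{Step 2. Blocks.} To prove the claim, fix the weights, and label $J=\{1,\dots,|J|\}$ so that $d_1\geq d_2\geq\cdots$. Put $R=\lceil100\delta^{-2}\rceil$ and
$$J_l=\{j\in J:R^{l-1}\leq j<R^l\},\qquad l\geq1.$$
We consider only those $l$ for which $J_l$ is nonempty. Let $X_l$ be the span of the ranges of $T_j^*$ for $j<R^l$, with $X_0=X_{-1}=\{0\}$. Let $\Pi_l$ be the orthogonal projection onto $X_l\ominus X_{l-2}$, and define
$$\|u\|_l^2=\|\Pi_lu\|^2+\sum_{j\in J_l}|T_ju|^2.$$
These seminorms satisfy
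\begin{equation}\label{eq:blocks}
\sum_l\|u\|_l^2\leq3\|u\|^2.
\end{equation}

Consider the subspace $\{(T_jw)_{j\in J_l}:w\in X_{l-2}\}$ of $(\R^r)^{J_l}$, and let $s_j$ be the squared norm of the $j$-th block projection restricted to it. Bounding operator norms by Hilbert--Schmidt norms gives
$$\sum_{j\in J_l}s_j\leq\dim X_{l-2}\leq rR^{l-2}.$$
Therefore $J_l'=\{j\in J_l:s_j\leq\delta\}$ omits at most $rR^{l-2}/\delta\leq R^{l-1}/100$ elements of $J_l$.

Let $w$ be the orthogonal projection of $u\in X$ onto $X_{l-2}$. For $j\in J_l$ we have $T_ju=T_j\Pi_lu+T_jw$, and so $\sum_{j\in J_l}|T_jw|^2\leq2\|u\|_l^2$. It follows that
$$|T_ju|\leq(1+\sqrt2)\sqrt\delta\,\|u\|_l,\qquad j\in J_l'.$$
Thus $\{T_j\}_{j\in J_l'}$ is an $(r,6\delta)$-system for $\|\cdot\|_l$, after passing to the quotient by the kernel of this seminorm. Proposition \ref{prop:random} supplies functions $\Lambda_j$, $j\in J_l'$, for this system. Put
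$$a_j=\sum_{u\in\mathcal U}\nu_u\Lambda_j(u),\qquad a^{(l)}=\sum_{j\in J_l'}a_j,\qquad S_l=\{j\in J_l':a_j\leq100R^{1-l}a^{(l)}\}.$$
By Markov's inequality, \eqref{eq:Lambda} and \eqref{eq:blocks},
\begin{equation}\label{eq:omitted}
|J_l\setminus S_l|\leq\frac2{100}R^{l-1},\qquad\sum_la^{(l)}\leq C\delta^{-2}\sum_u\nu_u.
\end{equation}

\textbf{Step 3. The measure.} Let $\rho=c\delta^{10}$ with $c$ small. Let $\eps_0=C\sqrt{6r\delta}\log(1/\rho)$ be the coefficient given by \eqref{eq:random} for these systems. Let $\mathcal V_l$ consist of the pairs $(x,W)$ with $x\in\{-3,\dots,3\}^{S_l}$ and $W\subseteq S_l$ such that
$$\Big|\sum_{j\in S_l\setminus W}x_j\varphi_j(T_ju)\Big|\leq3\eps_0\|u\|_l^2+6\sum_{j\in W}\Lambda_j(u),\qquad u\in X.$$
Since $|x_j\varphi_j(T_ju)|\leq3\Lambda_j(u)$, the set $\mathcal V_l$ has properties (1) and (2) of Lemma \ref{lem:russo}. The same bound and Proposition \ref{prop:random}, applied to $x_j/3$, give property (3) with $m=R^l$.

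Choose the random pairs given by Lemma \ref{lem:russo} independently for the different blocks. Let $W$ be the union of their exceptional sets $W_l$, set $x_j=0$ for $j\notin\bigcup_lS_l$, and put
$$y_u=9\eps_0+9\sum_{j\in W}\Lambda_j(u),\qquad u\in\mathcal U.$$
By \eqref{eq:blocks}, $(x,y)\in\mathcal C$, and the law $P$ of $(x,y)$ belongs to $\mathcal P$.

The vector $y$ is a function of $W$ alone, and the blocks are independent. For $j\in S_l$, the distance $\Delta_j(P)$ is therefore at most the distance $\Delta_j$ in Lemma \ref{lem:russo}. For the remaining indices we use $\Delta_j(P)\leq1$. If $c$ is small enough, we get
$$\sum_{j\in J_l}\Big(\Delta_j(P)-\frac17\Big)_+\leq\frac2{100}R^{l-1}+C\rho^{1/4}R^l\leq\frac3{100}R^{l-1}.$$
The weights are nonincreasing, so
$$R^{l-1}\max_{j\in J_l}d_j\leq2\sum_{R^{l-2}<j\leq R^{l-1}}d_j.$$
Summing over $l$ gives $\sum_jd_j\Delta_j(P)\leq(\frac17+\frac6{100})\sum_jd_j$, which proves the first part of \eqref{eq:claim}.

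Finally, by the definition of $S_l$ and \eqref{eq:omitted},
$$\E\sum_{j\in W}a_j\leq\sum_l100R^{1-l}a^{(l)}\E|W_l|\leq CR\rho^{1/2}\delta^{-2}\sum_u\nu_u\leq C\delta\sum_u\nu_u.$$
Hence $\sum_u\nu_u\E_Py_u\leq(9\eps_0+C\delta)\sum_u\nu_u$. Since $\log(1/\rho)\leq C\log(1/\delta)$, this is the second part of \eqref{eq:claim}.
\end{proof}

\section{Orthogonal reduction and sampling}\label{sec:sampling}

We pass from signs to samples by repeated halving, as was done for norms in \cite{NOU,FS,LT,DK}. Selecting one index from each of a prescribed set of pairs, as in \cite{DK}, keeps the number of points exact.

\begin{lemma}\label{lem:half}
Let $A_1,\dots,A_{2n}$ be positive semidefinite operators of rank at most $r$ on $H$, with $\sum_jA_j\preceq I$ and $\|A_j\|\leq\delta\leq1/4$. There are signs $\xi_j$, exactly $n$ of them positive, such that for all $f,h\in H$,
$$\Big|\sum_{j=1}^{2n}\xi_j\big(\alpha_j(f)-\alpha_j(h)\big)^2\Big|\leq C\sqrt{r\delta}\,\log(1/\delta)\big(\|f\|^2+\|h\|^2\big).$$
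\end{lemma}

\begin{proof}
Write $A_j=L_j^*L_j$ with $L_j:H\to\F^r$, and embed $\F^r$ isometrically in $\R^{2r}$. Then $\alpha_j(f)=|L_jf|$. Regard $X=H\oplus H$ as a real Hilbert space. The maps
$$T_i(f,h)=(L_{2i-1}f,\,L_{2i-1}h,\,L_{2i}f,\,L_{2i}h),\qquad i=1,\dots,n,$$
form an $(8r,2\delta)$-system on $X$. The function $(z_1,z_2)\mapsto(|z_1|-|z_2|)/\sqrt2$ is $1$-Lipschitz and absolutely homogeneous, so its square is admissible. By the Cauchy--Schwarz inequality, so is
$$\varphi(z_1,z_2,z_3,z_4)=\tfrac12(|z_1|-|z_2|)^2-\tfrac12(|z_3|-|z_4|)^2.$$
Apply Theorem \ref{thm:signs} with $\varphi_i=\varphi$. Give the $i$-th resulting sign to the index $2i-1$, and its negative to the index $2i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:operators}]
Define the \emph{error} of a finite sequence in $\Omega$ as the least $\eta$ for which it satisfies \eqref{eq:sampling}, with $M$ replaced by its length. The functions $(f,h)\mapsto(\alpha_t(f)-\alpha_t(h))^2$ are uniformly bounded and uniformly Lipschitz on the unit sphere of $H\oplus H$. The law of large numbers, applied on a finite net of this sphere, therefore gives a sequence of length $2^sM$ with error at most $\eta/2$, for some integer $s\geq1$.

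Suppose that a sequence $(t_j)$ of length $n=2^kM$, where $k\geq1$, has error at most $\eta$. Taking $h=0$ shows that the operators $A_{t_j}/(2n)$ have sum at most $I$. Their norms are at most $\delta_k=2^{-k-1}D/M$. Apply Lemma \ref{lem:half} to them and keep the points with a positive sign. For any numbers $p_j$,
$$\frac2n\sum_{\xi_j=1}p_j-\frac1n\sum_jp_j=\frac1n\sum_j\xi_jp_j.$$
So we obtain a sequence of length $n/2$ whose error has grown by at most $C\sqrt{r\delta_k}\log(1/\delta_k)$. If the constant in the lower bound on $M$ is large enough, then $\delta_0\leq1/4$ and
$$C\sum_{k\geq1}\sqrt{r\delta_k}\log(1/\delta_k)\leq C\sqrt{r\delta_0}\log(1/\delta_0)\leq\eta/2.$$
We can thus halve $s$ times while keeping the error at most $\eta$. This proves \eqref{eq:sampling}.

Now assume that $\{A_t\}$ does SPR with constant $\kappa$, and let $f\perp h$. Then $\min_{|\theta|=1}\|f-\theta h\|^2=\|f\|^2+\|h\|^2$, and \eqref{eq:sampling} gives
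$$\frac1M\sum_{j=1}^M\big(\alpha_{t_j}(f)-\alpha_{t_j}(h)\big)^2\geq(\kappa^{-2}-\eta)\big(\|f\|^2+\|h\|^2\big).$$
By Theorem \ref{thm:ortho}, the sampled system does SPR with constant $(\kappa^{-2}-\eta)^{-1/2}$.
\end{proof}

In each of the next three proofs the frame operator is at most $I$, so taking $h=0$ shows that $\kappa\geq1$. We set
$$\eta=\frac{\eps}{2\kappa^2},\qquad\text{so that}\qquad\eta\leq\frac\eps2\quad\text{and}\quad(\kappa^{-2}-\eta)^{-1/2}\leq(1+\eps)\kappa.$$

\begin{proof}[Proof of Theorem \ref{thm:frames}]
Apply Theorem \ref{thm:operators} to $A_t=g_tg_t^*$, with $r=1$ and $D=\beta^2N$. The frame bounds are the case $h=0$ of \eqref{eq:sampling}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weights}]
Discard the zero operators. Stability implies that $A$ is invertible. Put $B_j=A^{-1/2}A_jA^{-1/2}$ and $\mu_j=\operatorname{tr}(B_j)/N$. Then $\mu$ is a probability measure on $J$, and the operators $B_j/\mu_j$ have norm at most $N$ and mean $I$. Apply Theorem \ref{thm:operators} to them with the smallest permitted $M$. Let $w_j$ be the number of times that $j$ is sampled, divided by $M\mu_j$. Evaluating \eqref{eq:sampling} at $(A^{1/2}f,A^{1/2}h)$ gives
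$$\Big|\sum_j(w_j-1)\big(\alpha_j(f)-\alpha_j(h)\big)^2\Big|\leq\eta\big(\langle Af,f\rangle+\langle Ah,h\rangle\big).$$
The case $h=0$ gives the operator inequalities. Since $A\preceq I$, the stability bound follows from Theorem \ref{thm:ortho} as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:partition}]
Add a zero vector if $|J|$ is odd, and apply Lemma \ref{lem:half} to $A_j=g_jg_j^*$. For $c$ small enough, the coefficient in that lemma is at most $\eta$. The sum of $(\alpha_j(f)-\alpha_j(h))^2$ over either sign class then differs from half of the full sum by at most $\frac\eta2(\|f\|^2+\|h\|^2)$. Taking $h=0$ gives the frame bounds. Taking $f\perp h$ and applying Theorem \ref{thm:ortho} gives the stability constant.
\end{proof}

\section{Sharpness}\label{sec:limits}

We first show that the factor $1+\eps$ in Theorem \ref{thm:frames} cannot be omitted, however many points are sampled.

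\begin{example}\label{ex:loss}
Let $H=\R^2$, let $v_t=(\cos t,\sin t)$, and let $g_t=\sqrt2\,v_t$, with $t$ uniform on $[0,2\pi)$. For $f=av_s$ and $h=bv_{s+\pi/2}$, where $a,b\in\R$, we have
$$\int\big(|\langle f,g_t\rangle|-|\langle h,g_t\rangle|\big)^2d\mu=a^2+b^2-\frac4\pi|ab|\geq\Big(1-\frac2\pi\Big)(a^2+b^2).$$
By the orthogonal reduction for continuous frames \cite{AAFG}, this Parseval frame does SPR with constant $\kappa=(1-2/\pi)^{-1/2}$.

For a sample $t_1,\dots,t_M$ and $a=b=1$, the corresponding average is $2-2Q(s)$, where
$$Q(s)=\frac1M\sum_{j=1}^M|\sin2(t_j-s)|.$$
The function $Q$ has mean $2/\pi$. It is not constant, since its derivative has a positive jump at $t_1$. Hence $Q(s)>2/\pi$ for some $s$, and the sample does not do SPR with constant $\kappa$.
\end{example}

Next we consider the number of points and the size of the discrepancy.

\begin{example}
Let $\beta\geq1$. On a set of measure $\beta^{-2}$, let $g_t$ be uniformly distributed on the sphere of radius $\beta\sqrt N$, and let $g_t=0$ elsewhere. This is a continuous Parseval frame whose stability constant does not depend on $\beta$. A sample that spans $H$ contains at least $N$ nonzero vectors, so its frame operator has trace at least $\beta^2N^2/M$. An upper frame bound of $2$ then forces $M\geq\beta^2N/2$. Thus the factor $\beta^2N$ in Theorem \ref{thm:frames} is optimal.
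\end{example}

\begin{example}
For $n\geq2$, the vectors $g_{ij}=(e_i+e_j)/\sqrt{2n}$, $1\leq i<j\leq n$, define a $(1,1/n)$-system on $\R^n$. For any signs, the off-diagonal entries of $\sum\xi_{ij}g_{ij}g_{ij}^*$ have modulus $1/(2n)$. The norm of this matrix is therefore at least $\sqrt{n-1}/(2n)$. So the dependence on $\delta$ in Theorem \ref{thm:signs} is optimal up to the factor $\log(1/\delta)$.
\end{example}

The last example explains the role of orthogonal pairs. Lemma \ref{lem:half} has no analogue in which the error is measured by the distance between $f$ and $h$.

\begin{example}\label{ex:near}
Let $e_0,\dots,e_m$ be an orthonormal basis, and put $g_j=(e_0+e_j)/\sqrt{2m}$ for $1\leq j\leq m$. Then $\sum_jg_jg_j^*\preceq I$ and $\|g_j\|^2=1/m$. Given any signs $\xi_j$, choose a set $S$ of at least $m/2$ indices on which they agree, and put
$$f=\sum_{j\in S}e_j+e_0,\qquad h=\sum_{j\in S}e_j-e_0.$$
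The quantity $(|\langle f,g_j\rangle|-|\langle h,g_j\rangle|)^2$ equals $2/m$ for $j\in S$, and vanishes otherwise. Since $\|f-h\|=2$,
$$\Big|\sum_j\xi_j\big(|\langle f,g_j\rangle|-|\langle h,g_j\rangle|\big)^2\Big|\geq1\geq\frac14\min_{|\theta|=1}\|f-\theta h\|^2,$$
no matter how large $m$ is.
\end{example}

Our argument leaves a logarithmic gap, and it does not provide an efficient way to find the sample.

\begin{question}
Does Theorem \ref{thm:signs} hold without the factor $\log(1/\delta)$?
\end{question}

\begin{question}
Can the weights in Corollary \ref{cor:weights} be found in polynomial time?
\end{question}

\subsection*{Usage of Large Language Models}

This manuscript, including its proofs, was produced by a large language model (Claude, Anthropic).

\end{document}
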